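\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\te}{\widetilde{\epsilon}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\face}[4]{\cA\!\left[\begin{smallmatrix}#1&#2\\
#3&#4\end{smallmatrix}\right]}

\title[Vertex-IRF transformations and semi-magic matrices]
{Vertex-IRF transformations, semi-magic matrices and dynamical quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

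\begin{abstract}
A short direct proof is given of Stokman's theorem that the dynamical
quantum group of a vertex-IRF transformation can be realized with untwisted
multiplication and twisted bigrading. The vertex-IRF condition makes a
certain matrix of idempotents multiplicative, and this reduces the Hopf
algebroid axioms pointwise to those of a Hopf algebra. Neither the
dynamical cocycle equation nor the general twisting construction is needed.
The antipode formula in the original statement has to be corrected by a
projection. Without it the statement fails for Sweedler's four-dimensional
Hopf algebra, and the cases in which it can be omitted are determined exactly.
\end{abstract}

\maketitle

\section{Introduction}

In 2003, Stokman \cite{St} explained why Koornwinder's \cite{Koo} harmonic
analysis with twisted primitive elements produces the same special functions
as the harmonic analysis of Koelink and Rosengren \cite{KR} on the
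$\mathrm{SL}(2)$ {\it dynamical quantum group}. The explanation rests on
a general theorem \cite[Thm.~3.16]{St} about two paired Hopf algebras $\cU$
and $\cA$ and a {\it vertex-IRF transformation} $x(\lambda)$ with values in
$\cU$. The transformation defines a dynamical twist $j_x$, and hence a Hopf
algebroid $\cA^{j_x}$ of the type introduced by Etingof and Varchenko
\cite{EV1}, \cite{EV2}. The theorem identifies $\cA^{j_x}$ with a Hopf
algebroid $\cA^x$ in which the twist has moved from the multiplication to
the bigrading.

The proof in \cite{St}, which is the only one known to us, starts on the
twisted side. It relies on the dynamical cocycle equation for $j_x$, due to
Etingof and Nikshych \cite{EN}, on an inversion formula derived from that
equation \cite[Lem.~2.5]{St}, and on the Hopf algebroid axioms for an
arbitrary dynamical twist \cite[\S 3.3]{St}. The structure is then pulled
back to $\cA^x$.

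In this paper we start on the untwisted side, where these three steps are
unnecessary. In \S 2 we turn the vertex-IRF condition, in one line, into the
identity $\Delta(e_{\rho\lambda})=\sum_\nu e_{\rho\nu}\otimes e_{\nu\lambda}$
for a matrix of idempotents in $\cU$. In \S 3 we use these idempotents to cut
$\cA$ into faces. Each axiom for $\cA^x$, evaluated at a point, then reduces
to the same axiom for $\cA$. A substitution modeled on
\cite[Prop.~3.15]{St} gives the isomorphism, and as a consequence shows
that $\cA^{j_x}$ is a Hopf algebroid. Only elementary facts on Hopf algebras
are assumed.

One formula in \cite[Thm.~3.16]{St}, that for the antipode of $\cA^x$, is
false as printed (we refer throughout to the arXiv version). A projection is
missing from it. We prove the theorem under its original hypotheses, with
this projection inserted and with all other assertions unchanged. In \S 4 we
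give a necessary and sufficient condition for the printed formula to hold,
and a four-dimensional counterexample.

Several of our ingredients have appeared before. Written as a difference
operator, the matrix $(e_{\rho\lambda})$ is, up to conventions, the
$L$-operator which Etingof and Nikshych \cite[\S 2.2]{EN} obtain by applying
their IRF-vertex functor to the trivial representation. Its multiplicativity
is thus implicit in their work. Multiplicative matrices of idempotents were
studied by Bichon \cite{Bi} under the name {\it semi-magic matrices}. The
bookkeeping with faces is in the spirit of Hayashi \cite{H}. It is also known
that an action of a Hopf algebra on an algebra gives rise to a bialgebroid,
by constructions of Connes and Moscovici and of Kadison, see \cite{PVO}.
None of these results is used in the proofs.

\section{Vertex-IRF transformations and semi-magic matrices}

The notion of a vertex-IRF transformation is taken from \cite[\S 2.1]{EN},
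with the sign conventions of \cite[\S 2]{St}.

Let $\cU$ be a complex Hopf algebra. The structure maps of any Hopf algebra
are written $m,\Delta,\epsilon,S$. Fix a finite abelian group $T$ of
group-like elements of $\cU$, with additively written character group $\hT$.
All Greek indices range over $\hT$. The elements
$\pi_\alpha=|T|^{-1}\sum_{t\in T}\alpha(t)^{-1}t$ are orthogonal idempotents
with sum $1$, and
\[
\Delta(\pi_\gamma)=\sum_{\alpha+\beta=\gamma}\pi_\alpha\otimes\pi_\beta,
\qquad \epsilon(\pi_\alpha)=\delta_{\alpha,0},\qquad
S(\pi_\alpha)=\pi_{-\alpha}.
\]
Let $x:\hT\to\cU$ be a function with invertible values such that
$\epsilon(x(\lambda))=1$. The elements
\begin{equation}\label{X}
X(\lambda)=\sum_\gamma x(\lambda+\gamma)\otimes\pi_\gamma x(\lambda),\qquad
X(\lambda)^{-1}=\sum_\gamma x(\lambda+\gamma)^{-1}\otimes
x(\lambda)^{-1}\pi_\gamma
\end{equation}
are mutually inverse. In the customary dynamical notation,
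$X(\lambda)=x_1(\lambda+h^{(2)})x_2(\lambda)$.

\begin{defi}
The function $x$ is a vertex-IRF transformation if
\[
j_x(\lambda)=\Delta(x(\lambda))X(\lambda)^{-1}
\]
commutes with $t\otimes t$ for all $t\in T$ and $\lambda\in\hT$.
\end{defi}

From now on $x$ is a vertex-IRF transformation. We put
\[
e_{\rho\lambda}=x(\lambda)^{-1}\pi_{\rho-\lambda}\,x(\lambda)\in\cU .
\]
For fixed $\lambda$, the $e_{\rho\lambda}$ are orthogonal idempotents with
sum $1$.

\begin{lem}\label{key}
We have
\begin{gather}
\Delta(e_{\rho\lambda})=\sum_\nu e_{\rho\nu}\otimes e_{\nu\lambda},\qquad
\epsilon(e_{\rho\lambda})=\delta_{\rho,\lambda},\label{De}\\
\sum_\nu e_{\lambda\nu}S(e_{\nu\lambda})=1,\qquad
S(e_{\sigma\rho})e_{\rho\lambda}=\delta_{\sigma,\lambda}\,e_{\rho\lambda}.
\label{Se}
\end{gather}
\end{lem}
\begin{proof}
Since $\Delta(x(\lambda))=j_x(\lambda)X(\lambda)$ and $j_x(\lambda)$
commutes with $\Delta(\pi_{\rho-\lambda})$,
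\[
\Delta(e_{\rho\lambda})=X(\lambda)^{-1}
\Bigl(\sum_\nu\pi_{\rho-\nu}\otimes\pi_{\nu-\lambda}\Bigr)X(\lambda)
=\sum_\nu e_{\rho\nu}\otimes e_{\nu\lambda}.
\]
The formula for the counit is clear. The antipode axioms of $\cU$ now give
the first identity of \eqref{Se}, as well as
$\sum_\nu S(e_{\sigma\nu})e_{\nu\lambda}=\delta_{\sigma,\lambda}1$.
Multiply the latter on the right by $e_{\rho\lambda}$.
\end{proof}

Thus $(e_{\rho\lambda})$ is semi-magic in the sense of \cite[\S 2.2]{Bi},
with columns in the role of rows.

\section{The two realizations of the dynamical quantum group}

\subsection{Hopf algebroids}

We recall the definitions used in \cite[\S 3.1]{St}. They go back to
\cite{EV1} and, for the antipode, to \cite[Def.~2.1]{KR}.

Let $F$ be the algebra of functions $\hT\to\mathbb{C}$, and write
$(T_\alpha f)(\lambda)=f(\lambda+\alpha)$. A {\it $T$-algebra} is a unital
associative bigraded algebra $H=\bigoplus_{\alpha,\beta}H_{\alpha\beta}$, with
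product $\circ$, together with two commuting unital embeddings
$\mu_l,\mu_r:F\to H_{00}$, the moment maps, such that
\[
\mu_l(f)\circ a=a\circ\mu_l(T_\alpha f),\qquad
\mu_r(f)\circ a=a\circ\mu_r(T_\beta f)\qquad (a\in H_{\alpha\beta}).
\]
Morphisms are algebra maps preserving bigrading and moment maps. The
difference operators on $\hT$ form a $T$-algebra
$I=\bigoplus_\alpha I_{\alpha\alpha}$, with $I_{\alpha\alpha}=FT_{-\alpha}$
and $\mu_l(f)=\mu_r(f)=fT_0$. The tensor product $H\tot H'$ has the pieces
\[
(H\tot H')_{\alpha\beta}=\bigoplus_\gamma
H_{\alpha\gamma}\otimes_FH'_{\gamma\beta},\qquad
(\mu_r(f)\circ b)\otimes_Fc=b\otimes_F(\mu_l(f)\circ c),
\]
the factorwise product, and the moment maps $\mu_l(f)\otimes_F1$ and
$1\otimes_F\mu_r(f)$. One identifies $I\tot H$ and $H\tot I$ with $H$ by
$fT_{-\alpha}\otimes_Fa=\mu_l(f)\circ a$ and
$a\otimes_FfT_{-\beta}=\mu_r(f)\circ a$ for $a\in H_{\alpha\beta}$.

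\begin{defi}
A $T$-algebra $H$ with morphisms $\tD:H\to H\tot H$ and $\te:H\to I$ obeying
the coassociativity and counit laws is a $T$-bialgebroid. It is a $T$-Hopf
algebroid if it has an antipode, that is, a linear map $\tS:H\to H$ with
\begin{gather}
\tS(\mu_r(f)\circ a)=\tS(a)\circ\mu_l(f),\qquad
\tS(a\circ\mu_l(f))=\mu_r(f)\circ\tS(a),\label{ax1}\\
\sum_ib_i\circ\tS(c_i)=\mu_l\bigl(\te(a)1\bigr),\qquad
\sum_i\tS(b_i)\circ c_i=\mu_r\bigl(T_\alpha(\te(a)1)\bigr)\label{ax2}
\end{gather}
for $f\in F$ and $a\in H_{\alpha\beta}$, where
$\tD(a)=\sum_ib_i\otimes_Fc_i$.
\end{defi}

Here $\te(a)1$ is the image of the constant function $1$ under the difference
operator $\te(a)$. An isomorphism of $T$-Hopf algebroids is an isomorphism of
$T$-algebras that respects $\tD$, $\te$ and $\tS$.

\subsection{The faces of the Hopf algebra $\cA$}

Let $\cA$ be a Hopf algebra with a Hopf pairing
$\langle\cdot,\cdot\rangle:\cU\times\cA\to\mathbb{C}$, possibly degenerate.
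It is a $\cU$-bimodule under the regular actions
\[
u\cdot z\cdot v=\sum\langle v,z_{(1)}\rangle\,z_{(2)}\,
\langle u,z_{(3)}\rangle .
\]
The semisimplicity of the $T$-actions, assumed in \cite{St}, is automatic
since $T$ is finite. For $u,v\in\cU$ and $y,z\in\cA$ we have the standard rules
\begin{gather}
u\cdot1\cdot v=\epsilon(u)\epsilon(v)1,\qquad
u\cdot(yz)\cdot v=m\bigl(\Delta(u)\cdot(y\otimes z)\cdot\Delta(v)\bigr),
\label{r1}\\
\Delta(u\cdot z\cdot v)=\sum z_{(1)}\cdot v\otimes u\cdot z_{(2)},\qquad
\sum u\cdot z_{(1)}\otimes z_{(2)}=\sum z_{(1)}\otimes z_{(2)}\cdot u,
\label{r2}\\
\epsilon(u\cdot z\cdot v)=\langle vu,z\rangle,\qquad
u\cdot S(z)\cdot v=S\bigl(S(v)\cdot z\cdot S(u)\bigr).\label{r3}
\end{gather}
Indeed, after inserting the definition of the actions, \eqref{r1} follows
because $\Delta$ is an algebra map, \eqref{r2} from coassociativity, and
\eqref{r3} from the counit law and the fact that $S$ reverses $\Delta$.

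We call
\[
\face{\lambda'}{\mu'}{\lambda}{\mu}=
e_{\mu'\mu}\cdot\cA\cdot e_{\lambda'\lambda}
\]
a {\it face} of $\cA$. For each fixed lower row $(\lambda,\mu)$, the space
$\cA$ is the direct sum of the faces with that lower row, the projections
being $z\mapsto e_{\mu'\mu}\cdot z\cdot e_{\lambda'\lambda}$.

\begin{lem}\label{faces}
Let $z\in\face{\lambda'}{\mu'}{\lambda}{\mu}$.

{\bf (i)} If $y\in\face{\lambda''}{\mu''}{\lambda'}{\mu'}$, then
$yz\in\face{\lambda''}{\mu''}{\lambda}{\mu}$. Moreover
$1\in\face{\lambda}{\mu}{\lambda}{\mu}$.

{\bf (ii)} $\sum z_{(1)}\otimes z_{(2)}\cdot e_{\nu'\nu}\in
\face{\lambda'}{\nu'}{\lambda}{\nu}\otimes\face{\nu'}{\mu'}{\nu}{\mu}$
for all $\nu,\nu'$.

{\bf (iii)} If $\lambda=\mu$ and $\lambda'\neq\mu'$, then $\epsilon(z)=0$.

{\bf (iv)} $e_{\lambda\lambda'}\cdot S(z)\in
\face{\mu}{\lambda}{\mu'}{\lambda'}$.
\end{lem}
\begin{proof}
(i) By \eqref{De} and \eqref{r1},
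$e_{\mu''\mu}\cdot(yz)=\sum_\nu(e_{\mu''\nu}\cdot y)(e_{\nu\mu}\cdot z)=yz$,
and in the same way $(yz)\cdot e_{\lambda''\lambda}=yz$. The same two
formulas give $e_{\mu\mu}\cdot1\cdot e_{\lambda\lambda}=1$.

(ii) By \eqref{r2} and $e_{\nu'\nu}^2=e_{\nu'\nu}$, the element equals
$\sum e_{\nu'\nu}\cdot z_{(1)}\cdot e_{\lambda'\lambda}\otimes
e_{\mu'\mu}\cdot z_{(2)}\cdot e_{\nu'\nu}$.

(iii) By \eqref{r3},
$\epsilon(z)=\langle e_{\lambda'\lambda}e_{\mu'\lambda},z\rangle=0$.

(iv) By \eqref{r3} and \eqref{Se},
$S(z)\cdot e_{\mu\mu'}=S\bigl(S(e_{\mu\mu'})e_{\mu'\mu}\cdot z\bigr)=S(z)$.
\end{proof}

\subsection{The dynamical quantum groups $\cA^x$ and $\cA^{j_x}$}

Both realizations live on $\cA_K=K\otimes\cA$, where $K=F\otimes F$. We
regard its elements as functions $a(\lambda,\mu)$ on $\hT^2$ with values in
$\cA$. Since $F$ is a finite product of copies of $\mathbb{C}$, the rule
\begin{equation}\label{three}
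(b\otimes_Fc)(\lambda,\nu,\mu)=b(\lambda,\nu)\otimes c(\nu,\mu)
\end{equation}
identifies the tensor square of $\cA_K$, balanced by
$f(\mu)b\otimes_Fc=b\otimes_Ff(\lambda)c$, with the space of functions
$\hT^3\to\cA\otimes\cA$.

Let $\cA_K[\alpha,\beta]$ consist of the functions with values in
$\pi_\beta\cdot\cA\cdot\pi_\alpha$. Define a $K$-linear bijection $\phi_x$
of $\cA_K$, and a second bigrading, by
\[
\phi_x(a)(\lambda,\mu)=x(\mu)\cdot a(\lambda,\mu)\cdot x(\lambda)^{-1},
\qquad \cA^x_{\alpha\beta}=\phi_x^{-1}\bigl(\cA_K[\alpha,\beta]\bigr).
\]
By the definition of the $e_{\rho\lambda}$,
\begin{equation}\label{grading}
a\in\cA^x_{\alpha\beta}\quad\Longleftrightarrow\quad
a(\lambda,\mu)\in\face{\lambda+\alpha}{\mu+\beta}{\lambda}{\mu}
\ \text{ for all }\lambda,\mu .
\end{equation}

In both realizations the unit is the constant function $1$, and the moment
maps, comultiplication and counit are given by
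\begin{equation}\label{common}
\begin{gathered}
\mu_l(f)=f(\lambda)1,\qquad\mu_r(f)=f(\mu)1,\qquad
\tD(a)(\lambda,\nu,\mu)=\Delta\bigl(a(\lambda,\mu)\bigr),\\
\te(a)=(T_{-\alpha}\chi_a)T_{-\alpha}=T_{-\alpha}\circ\chi_a,\qquad
\text{where }\ \chi_a(\lambda)=\epsilon\bigl(a(\lambda,\lambda)\bigr),
\end{gathered}
\end{equation}
for $a$ of degree $(\alpha,\beta)$ in the bigrading concerned. These are the
formulas of \cite{St}, read through \eqref{three}. The twisted realization
$\cA^{j_x}$ of \cite[\S 3.3]{St} has the pieces $\cA_K[\alpha,\beta]$, and its
multiplication and antipode are
\begin{align*}
m^{j_x}(b\otimes a)(\lambda,\mu)&=m\Bigl(j_x(\mu)\cdot
\bigl(b(\lambda+\alpha,\mu+\beta)\otimes a(\lambda,\mu)\bigr)\cdot
j_x(\lambda)^{-1}\Bigr),\\
S^{j_x}(a)(\lambda,\mu)&=S\bigl(K^{j_x}(\lambda-\beta)\cdot
a(\mu-\alpha,\lambda-\beta)\cdot Q^{j_x}(\mu)\bigr)
\end{align*}
for $a\in\cA_K[\alpha,\beta]$ and $b\in\cA_K$, where
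$K^{j_x}=m(S\otimes\Id)(j_x)$ and $Q^{j_x}=m(\Id\otimes S)(j_x^{-1})$.
We take these as formulas only, and assume no axioms for them.

\begin{thm}\label{main}
For every vertex-IRF transformation $x$ the following holds.

{\bf a.} The space $\cA_K=\bigoplus_{\alpha,\beta}\cA^x_{\alpha\beta}$ is a
$T$-Hopf algebroid $\cA^x$ with unit $1$, with the maps \eqref{common}, and
with multiplication and antipode
\begin{align}
(b\circ a)(\lambda,\mu)&=b(\lambda+\alpha,\mu+\beta)\,a(\lambda,\mu),
\label{mx}\\
S^x(a)(\lambda,\mu)&=e_{\mu-\alpha,\mu}\cdot
S\bigl(a(\mu-\alpha,\lambda-\beta)\bigr)\label{Sx}
\end{align}
for $a\in\cA^x_{\alpha\beta}$ and $b\in\cA_K$.

{\bf b.} $\cA^{j_x}$ is a $T$-Hopf algebroid, and
$\phi_x:\cA^x\to\cA^{j_x}$ is an isomorphism of $T$-Hopf algebroids.
\end{thm}

The idempotent $e_{\mu-\alpha,\mu}=x(\mu)^{-1}\pi_{-\alpha}x(\mu)$ in
\eqref{Sx} is the projection missing from \cite[Thm.~3.16]{St}.

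\begin{proof}
Throughout the proof, $a\in\cA^x_{\alpha\beta}$.

{\bf a.} {\it Multiplication.}
By \eqref{grading} and Lemma \ref{faces}(i), degrees add under $\circ$, and
$1$ has degree $(0,0)$. Hence $1$ is a unit. If $b,c$ have degrees
$d,d'\in\hT^2$, then both bracketings of $a\circ b\circ c$ take the value
$a(p+d+d')b(p+d')c(p)$ at $p\in\hT^2$. Furthermore,
\begin{equation}\label{moment}
\begin{aligned}
\mu_l(f)\circ a&=f(\lambda+\alpha)a,&\qquad a\circ\mu_l(f)&=f(\lambda)a,\\
\mu_r(f)\circ a&=f(\mu+\beta)a,& a\circ\mu_r(f)&=f(\mu)a.
\end{aligned}
\end{equation}
So $\cA^x$ is a $T$-algebra.

{\it Comultiplication.}
By \eqref{moment}, the two sides of the balancing relation in
$W_{\alpha\gamma\beta}=\cA^x_{\alpha\gamma}\otimes_F\cA^x_{\gamma\beta}$
involve the same shift $\gamma$. Therefore \eqref{three} embeds
$\cA^x\tot\cA^x$ in the functions on $\hT^3$, and $W_{\alpha\gamma\beta}$
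consists of all $w$ with
\[
w(\lambda,\nu,\mu)\in\face{\lambda+\alpha}{\nu+\gamma}{\lambda}{\nu}\otimes
\face{\nu+\gamma}{\mu+\beta}{\nu}{\mu}.
\]
Lemma \ref{faces}(ii) shows that $\tD(a)\in(\cA^x\tot\cA^x)_{\alpha\beta}$,
with components $w_\gamma\in W_{\alpha\gamma\beta}$ given by
\begin{equation}\label{comp}
w_\gamma(\lambda,\nu,\mu)=\Delta\bigl(a(\lambda,\mu)\bigr)\cdot
(1\otimes e_{\nu+\gamma,\nu}).
\end{equation}
For $w\in W_{\alpha\gamma\beta}$ the product in $\cA^x\tot\cA^x$ reads
\[
(v\circ w)(\lambda,\nu,\mu)=
v(\lambda+\alpha,\nu+\gamma,\mu+\beta)\,w(\lambda,\nu,\mu).
\]
The shift by $\gamma$ has no effect on $v=\tD(b)$, which is independent of
$\nu$. Thus $\tD(b)\circ\tD(a)=\tD(b\circ a)$ by the multiplicativity of
$\Delta$. Since $\Delta(1)=1\otimes1$, the moment maps are preserved.
Identify triple tensors with functions of $(\lambda,\nu,\nu',\mu)$ as in
\eqref{three}. The two sides of the coassociativity law then become
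$(\Delta\otimes\Id)\Delta$ and $(\Id\otimes\Delta)\Delta$ applied to
$a(\lambda,\mu)$, so they agree.

{\it Counit.}
By Lemma \ref{faces}(iii), $\chi_a=0$ unless $\alpha=\beta$. Hence $\te$
preserves the bigrading, and $\chi_{b\circ a}=(T_\alpha\chi_b)\chi_a$, which
says that $\te$ is multiplicative. It sends $\mu_l(f)$ and $\mu_r(f)$ to
$fT_0$. By \eqref{moment}, the maps $\te\tot\Id$ and $\Id\tot\te$ send
$b\otimes_Fc\in W_{\alpha\gamma\beta}$ to $\chi_b(\lambda)c$ and
$\chi_c(\mu)b$. So they send any $w$ to
$(\epsilon\otimes\Id)w(\lambda,\lambda,\mu)$ and
$(\Id\otimes\epsilon)w(\lambda,\mu,\mu)$. For $w=\tD(a)$ both expressions
equal $a(\lambda,\mu)$.

{\it Antipode.}
Since $a(\mu-\alpha,\lambda-\beta)\in
\face{\mu}{\lambda}{\mu-\alpha}{\lambda-\beta}$, Lemma \ref{faces}(iv) gives
$S^x(a)\in\cA^x_{-\beta,-\alpha}$. By \eqref{moment}, both sides of the first
identity of \eqref{ax1} then equal $f(\lambda)S^x(a)$, and both sides of the
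second equal $f(\mu-\alpha)S^x(a)$.

Put $\rho=\mu+\beta$ and $\sigma=\rho-\alpha$. For
$b\otimes_Fc\in W_{\alpha\gamma\beta}$, formulas \eqref{mx}, \eqref{Sx} and
\eqref{r3} give
\begin{align*}
(b\circ S^x(c))(\lambda,\mu)&=b(\lambda-\beta,\nu)\,
S\bigl(c(\nu,\lambda-\beta)\cdot S(e_{\nu\mu})\bigr),\qquad\nu=\mu-\gamma,\\
(S^x(b)\circ c)(\lambda,\mu)&=
S\bigl(b(\sigma,\lambda)\cdot S(e_{\sigma\rho})\bigr)\,c(\lambda,\mu).
\end{align*}
We apply these formulas to the components \eqref{comp} and sum over $\gamma$.
With $y=a(\lambda-\beta,\lambda-\beta)$, the first yields, by \eqref{Se},
\[
\sum_\nu\sum y_{(1)}S\bigl(y_{(2)}\cdot e_{\mu\nu}S(e_{\nu\mu})\bigr)
=\sum y_{(1)}S(y_{(2)})=\chi_a(\lambda-\beta)1.
\]
With $z=a(\sigma,\mu)$, which satisfies $z=e_{\rho\mu}\cdot z$, the second
yields, by \eqref{r2}, \eqref{r3} and \eqref{Se},
\begin{equation}\label{second}
\begin{split}
\sum S\bigl(z_{(1)}\cdot S(e_{\sigma\rho})\bigr)z_{(2)}
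&=\epsilon\bigl(z\cdot S(e_{\sigma\rho})\bigr)1
=\langle S(e_{\sigma\rho})e_{\rho\mu},z\rangle1\\
&=\delta_{\sigma,\mu}\,\epsilon(z)1=\delta_{\alpha,\beta}\,\chi_a(\mu)1.
\end{split}
\end{equation}
As $\te(a)1=T_{-\alpha}\chi_a$, and $\chi_a=0$ for $\alpha\neq\beta$, these
are the two identities \eqref{ax2}.

{\bf b.} By part {\bf a}, it suffices to show that $\phi_x$ carries each
structure map of $\cA^x$ to the corresponding formula for $\cA^{j_x}$. The
bigradings correspond by definition. The unit and moment maps are preserved
because $\epsilon(x(\lambda))=1$, and the counit because
$\chi_{\phi_x(a)}=\chi_a$ by \eqref{r3}.

Since $\phi_x(a)$ takes values in $\pi_\beta\cdot\cA\cdot\pi_\alpha$, only
one term of each sum in \eqref{X} contributes to
\[
X(\mu)\cdot\bigl(b(\lambda+\alpha,\mu+\beta)\otimes a(\lambda,\mu)\bigr)\cdot
X(\lambda)^{-1}
=\phi_x(b)(\lambda+\alpha,\mu+\beta)\otimes\phi_x(a)(\lambda,\mu).
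\]
With \eqref{r1} and $\Delta(x)=j_xX$ this gives
$\phi_x(b\circ a)=m^{j_x}(\phi_x(b)\otimes\phi_x(a))$. Next, for
$y=a(\lambda,\mu)$, the value of $(\phi_x\tot\phi_x)\tD(a)$ at
$(\lambda,\nu,\mu)$ is
\[
\sum x(\nu)\cdot y_{(1)}\cdot x(\lambda)^{-1}\otimes
x(\mu)\cdot y_{(2)}\cdot x(\nu)^{-1}.
\]
By \eqref{r2} the factors $x(\nu)^{\pm1}$ cancel, leaving
$\Delta\bigl(\phi_x(a)(\lambda,\mu)\bigr)$.

It remains to compare the antipodes. Insert $j_x=\Delta(x)X^{-1}$ in the
definitions of $K^{j_x}$ and $Q^{j_x}$. The antipode axioms of $\cU$ replace
$\Delta(x)^{\pm1}$ by $\epsilon(x)^{\pm1}=1$, so that
\[
K^{j_x}(\tau)=\sum_\gamma S\bigl(x(\tau+\gamma)^{-1}\bigr)x(\tau)^{-1}
\pi_\gamma,\qquad
Q^{j_x}(\mu)=\sum_\gamma x(\mu+\gamma)S\bigl(x(\mu)\bigr)\pi_{-\gamma}.
\]
Conjugation by $t\in T$ is a Hopf algebra automorphism fixing $j_x(\mu)$.
It therefore fixes $Q^{j_x}(\mu)$, which thus commutes with $\pi_\alpha$.
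With $\sigma=\mu-\alpha$ and $\tau=\lambda-\beta$ we obtain
\[
K^{j_x}(\tau)\pi_\beta=S\bigl(x(\lambda)^{-1}\bigr)x(\tau)^{-1}\pi_\beta,
\qquad
\pi_\alpha Q^{j_x}(\mu)=Q^{j_x}(\mu)\pi_\alpha
=x(\sigma)S\bigl(\pi_{-\alpha}x(\mu)\bigr).
\]
Let these act on $\phi_x(a)(\sigma,\tau)=x(\tau)\cdot a(\sigma,\tau)\cdot
x(\sigma)^{-1}\in\pi_\beta\cdot\cA\cdot\pi_\alpha$. By \eqref{r3},
\begin{align*}
S^{j_x}(\phi_x(a))(\lambda,\mu)
&=S\Bigl(S\bigl(x(\lambda)^{-1}\bigr)\cdot a(\sigma,\tau)\cdot
S\bigl(\pi_{-\alpha}x(\mu)\bigr)\Bigr)\\
&=\pi_{-\alpha}x(\mu)\cdot S\bigl(a(\sigma,\tau)\bigr)\cdot x(\lambda)^{-1}.
\end{align*}
This equals $\phi_x(S^x(a))(\lambda,\mu)$, because
$\pi_{-\alpha}x(\mu)=x(\mu)e_{\sigma\mu}$.
\end{proof}

\section{The untwisted antipode and Sweedler's Hopf algebra}

The antipode printed in \cite[Thm.~3.16]{St} is
\[
S^x_0(a)(\lambda,\mu)=S\bigl(a(\mu-\alpha,\lambda-\beta)\bigr),\qquad
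a\in\cA^x_{\alpha\beta}.
\]
It is obtained there by analogy with gauge transformations, for which
$x(\lambda)$ commutes with the $\pi_\alpha$. In this section, on which the
proof of Theorem \ref{main} does not depend, we determine when it is correct.

\subsection{A criterion}

The entries in a column of $(e_{\rho\lambda})$ are always orthogonal. The
printed formula requires the same of the entries in a row, as operators on
$\cA$. In the language of \cite{Bi}, this is the difference between
semi-magic and magic matrices.

\begin{prop}\label{crit}
The following statements are equivalent.

{\bf (i)} $S^x_0$ is an antipode of the $T$-bialgebroid $\cA^x$.

{\bf (ii)} $\langle e_{\rho\sigma}e_{\rho\mu},y\rangle=0$ for all $y\in\cA$
and all $\rho,\sigma,\mu$ with $\sigma\neq\mu$.

{\bf (iii)} $S^x_0=S^x$.
\end{prop}
\begin{proof}
Assume (i), and let $y,\rho,\sigma,\mu$ be as in (ii). Let $a$ take the value
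$z=e_{\rho\mu}\cdot y\cdot e_{\rho\sigma}$ at $(\sigma,\mu)$ and vanish
elsewhere. Then $a$ has degree $(\rho-\sigma,\rho-\mu)$, so $\te(a)=0$.
Repeat the computation leading to \eqref{second} without the factor
$S(e_{\sigma\rho})$. The second identity of \eqref{ax2} for $S^x_0$ becomes
\[
0=\sum S(z_{(1)})z_{(2)}=\epsilon(z)1
=\langle e_{\rho\sigma}e_{\rho\mu},y\rangle1,
\]
which is (ii).

Assume (ii). For $a\in\cA^x_{\alpha\beta}$ put $\sigma=\mu-\alpha$ and
$z=a(\sigma,\lambda-\beta)$. Then $z=z\cdot e_{\mu\sigma}$, so
$z\cdot e_{\mu\nu}=0$ for $\nu\neq\sigma$. By \eqref{Se},
$z=\sum_\nu z\cdot e_{\mu\nu}S(e_{\nu\mu})=z\cdot S(e_{\sigma\mu})$. Hence
$S(z)=e_{\sigma\mu}\cdot S(z)$ by \eqref{r3}, which is (iii).

Finally, (iii) implies (i) by Theorem \ref{main}.
\end{proof}

For a gauge transformation we have $e_{\rho\lambda}=\pi_{\rho-\lambda}$, and
condition (ii) holds.

\subsection{A four-dimensional counterexample}

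Let $\cU$ be Sweedler's Hopf algebra. It has the basis $1,g,w,gw$, with
\[
g^2=1,\quad w^2=0,\quad gw=-wg,\qquad
\Delta(g)=g\otimes g,\quad\Delta(w)=w\otimes g+1\otimes w
\]
and $\epsilon(w)=0$. Take $\cA=\cU^*$ and $T=\{1,g\}$. Then
$\hT=\mathbb{Z}/2\mathbb{Z}$ and $\pi_\alpha=\frac12(1+(-1)^\alpha g)$.
Write $s=(-1)^\lambda$ and put
\[
x(\lambda)=1+sw,\qquad x(\lambda)^{-1}=1-sw.
\]
By \eqref{X},
\[
X(\lambda)=(1\otimes1+s\,w\otimes g)(1\otimes1+s\,1\otimes w)
=\Delta(x(\lambda))+w\otimes gw.
\]
Since $(w\otimes gw)X(\lambda)=w\otimes gw$, it follows that
$j_x(\lambda)=1\otimes1-w\otimes gw$. This commutes with $g\otimes g$, so $x$
is a vertex-IRF transformation.

From $x(\lambda)^{-1}gx(\lambda)=g+2s\,gw$ we get
$e_{0\lambda}=\pi_\lambda+gw$. Therefore
\[
e_{00}e_{01}=(\pi_0+gw)(\pi_1+gw)=w+gw\neq0.
\]
The pairing is nondegenerate, so by Proposition \ref{crit} the map $S^x_0$ is
not an antipode of $\cA^x$. The projection in \eqref{Sx} thus cannot be
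omitted.

\begin{rema}
The applications to Askey-Wilson polynomials in \cite[\S 4.3]{St} use only the
bigrading, moment maps, multiplication, comultiplication and counit of
$\cA^x$. The correction of the antipode does not affect them.
\end{rema}

\end{document}
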